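\documentclass[aps,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\begin{document}
\baselineskip 16pt

\title{Classification of multi-scalar potentials with vanishing quantum potential in Bianchi type I quantum cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bianchi type I and flat FRW models with any number of scalar fields are used to determine which positive potentials admit a solution of the Wheeler-DeWitt equation whose Bohm quantum potential vanishes. No form is imposed on the amplitude or on the phase. We require that the wave function have no nodes at large volume and that its trajectories stay away from the stiff equation of state, as inflating ones do. The Hubble function of the potential is then a quotient of two positive eigenfunctions of the field space Laplacian. On the whole field space this gives a necessary and sufficient condition in terms of two measures on a sphere, together with the bound $|Q|\le3$ on the factor ordering. The family is infinite dimensional for two or more fields. It contains non-separable potentials and plateaus, and a single-field exponential plateau must have attractor parameter $\alpha\ge4/9$. We also show that the supersymmetry constraints do not restrict the family, and that the exponential potentials previously selected with them inflate for less than one e-fold.
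\end{abstract}
\maketitle

\section{Introduction}

Inflation is usually modelled with one or several scalar fields, and the classical theory leaves their potential free. One way to restrict it comes from quantum cosmology. One writes the wave function of the universe in terms of an amplitude and a phase, as in Bohm's formalism \cite{bohm}, and asks that the quantum potential vanish. The first WKB approximation is then an exact solution of the Wheeler-DeWitt (WDW) equation, and every Bohmian trajectory solves the Einstein equations.

This programme was applied to one field in \cite{guzman,doleire}. Socorro and N\'u\~nez \cite{SN} extended it to two fields in the Bianchi type I model. They took the amplitude and the superpotential to be products of functions of one variable, tested a list of trial functions, and obtained a table of potentials. They then used supersymmetric quantum mechanics (SUSYQM) to single out the exponential ones, which were studied further in \cite{SNH}. Other exactly classical states were found in \cite{john,lin}. Recently Maki, Lin and Kohri \cite{MLK} classified the single-field FRW potentials with a state of constant amplitude and phase $e^{3\Omega}f(\varphi)$, where $e^\Omega$ is the scale factor. They found three families, of exponential, quadratic and cosine type.

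A general observation is due to Mostafazadeh \cite{most}: for a Klein-Gordon equation, the phase of such a state is a quotient of two solutions of the free wave equation. A generic quotient, however, gives a potential term that depends on all the minisuperspace coordinates, whereas cosmology requires the form $e^{6\Omega}U(\varphi)$. He raised the question of deciding whether a given potential admits such a state, and answered it for special potentials and special classes of states.

Which potentials remain when no ansatz is made? We answer this for positive potentials, any number of fields and any Hartle-Hawking ordering, under a hypothesis on the trajectories that includes all inflating ones. The main step is to prove that if any such state exists, then a state with a simple dependence on the scale factor exists too (Theorem \ref{t1}). The reason is that the transport equation turns the hyperbolic equation for the amplitude into an elliptic one, so that positive amplitudes form a compact family. On the whole field space the potentials can then be written down explicitly (Theorem \ref{t2}).

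Sections \ref{model} and \ref{ham} fix the model and its Hamiltonian. Section \ref{quantum} contains the Bohm formalism, the proof of the reduction and the resulting potentials. Section \ref{susy} examines the supersymmetric selection rule, and section \ref{conc} gives the conclusions.

\section{The model\label{model}}

We take $n\ge1$ canonical scalar fields, in units with $16\pi G=1$,
\begin{equation}
{\cal L}=\sqrt{-g}\left({}^{(4)}R-\frac12\sum_{i=1}^n g^{\mu\nu}\partial_\mu\phi_i\,\partial_\nu\phi_i-V(\phi)\right).
\end{equation}
A cosmological term, or a barotropic fluid with $\gamma=-1$, is absorbed in $V$. As in \cite{SN} we rescale $\phi=\sqrt{12}\,\varphi$, which means $\phi=\sqrt6\,M_P\varphi$ in terms of the reduced Planck mass. The fields range over a connected open set $D\subset\mathbb R^n$, on which $U=24V$ is smooth and positive. The set $D$ may be the whole field space or only an inflationary region of it.

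\section{Hamiltonian approach\label{ham}}

In Misner's variables the Bianchi type I metric is
\begin{equation}
ds^2=-N^2dt^2+e^{2\Omega}\left(e^{2\beta_++2\sqrt3\beta_-}dx_1^2+e^{2\beta_+-2\sqrt3\beta_-}dx_2^2+e^{-4\beta_+}dx_3^2\right).
\end{equation}
We write $\beta\in\mathbb R^d$, with $d=2$ for this model and $d=0$ for flat FRW, and we set $x=(\varphi,\beta)\in X=D\times\mathbb R^d$. The symbol $\partial$ without an index is the Euclidean gradient in $x$. Up to an overall sign and a total derivative, the reduced Lagrangian is $e^{3\Omega}[6(\dot\Omega^2-|\dot x|^2)/N+NV]$. The momenta are $\Pi_\Omega=12e^{3\Omega}\dot\Omega/N$ and $\Pi_x=-12e^{3\Omega}\dot x/N$, and the constraint is
\begin{equation}
{\cal H}=\frac{e^{-3\Omega}}{24}\left[\Pi_\Omega^2-|\Pi_x|^2-{\cal U}\right]=0,\qquad {\cal U}=e^{6\Omega}U(\varphi).
\end{equation}
For $N=1$ and $H=\dot\Omega$ the field equations are $6(H^2-|\dot x|^2)=V$, $\dot H=-3|\dot x|^2$ and $\ddot x+3H\dot x+\partial V/12=0$. In terms of $v=dx/d\Omega$ they give
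\begin{equation}
\epsilon\equiv-\frac{\dot H}{H^2}=3|v|^2,\qquad
\frac{dv}{d\Omega}=-(1-|v|^2)\left(3v+\tfrac12\partial\ln U\right).\label{classical}
\end{equation}
Inflation means $\epsilon<1$. Positivity of $U$ always gives $\epsilon<3$, and the limit $\epsilon=3$ is the stiff regime, dominated by kinetic energy or shear.

\section{Quantum approach\label{quantum}}

With the Hartle-Hawking factor ordering \cite{HH}, labelled by a real constant $Q$, the WDW equation is
\begin{equation}
\hbar^2\left(\Box+Q\,\partial_\Omega\right)\Psi-{\cal U}\,\Psi=0.\label{wdw}
\end{equation}
Here $\Box$ and $\nabla$ refer to the metric $\eta={\rm diag}(-1,1,\dots,1)$ in the coordinates $q^\mu=(\Omega,x)$. We write $S_\mu=\partial_\mu S$ and $S_{\mu\nu}=\partial_\mu\partial_\nu S$, and $\Delta$ is the Laplacian in $\varphi$.

\subsection{Mathematical structure in the Bohm formalism}

Let $\Psi=We^{iS/\hbar}$, with $W>0$ and $S$ real, be a smooth solution of (\ref{wdw}) on a region $\{\Omega>\Omega_0\}\times X$. We call it an \emph{exact state} if its quantum potential vanishes, that is, if $(\Box+Q\partial_\Omega)W=0$. Put $W=e^{Q\Omega/2}R$. Separating real and imaginary parts, an exact state is the same as a solution of
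\begin{subequations}\label{system}
\begin{eqnarray}
(\nabla S)^2&=&-\,{\cal U},\label{hj}\\
\left(\Box+Q^2/4\right)R&=&0,\label{amp}\\
2\nabla R\cdot\nabla S+R\,\Box S&=&0.\label{tr}
\end{eqnarray}
\end{subequations}
As noted in \cite{most}, when (\ref{amp}) holds the transport equation (\ref{tr}) is equivalent to
\begin{equation}
\left(\Box+Q^2/4\right)(SR)=0.\label{lin}
\end{equation}
By (\ref{hj}), $S_\Omega$ never vanishes. We take $S_\Omega>0$, conjugating $\Psi$ if necessary. The trajectories are the integral curves of $\nabla S$, and their velocity is $v=-\partial S/S_\Omega$.

Equations (\ref{amp}) and (\ref{lin}) give a family of solutions at once. Choose $m\in\mathbb R$ and $a\in\mathbb R^d$, and let $F,G>0$ solve
\begin{equation}
\Delta F=(m^2-\rho^2)F,\qquad \Delta G=\left((m+3)^2-\rho^2\right)G,\qquad \rho^2=\frac{Q^2}{4}+|a|^2.\label{helm}
\end{equation}
Then $R=e^{m\Omega+a\cdot\beta}F$ and $SR=e^{(m+3)\Omega+a\cdot\beta}G$ both solve the linear equation. Hence
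\begin{equation}
\Psi=e^{(m+Q/2)\Omega+a\cdot\beta}\,F(\varphi)\,\exp\left[\frac{i}{\hbar}e^{3\Omega}w(\varphi)\right],\qquad w=\frac GF,\label{state}
\end{equation}
is an exact state for the potential
\begin{equation}
U=9w^2-|\partial w|^2.\label{pot}
\end{equation}
Along its trajectories $H=w/4$ and $\epsilon=|\partial\ln w|^2/3$. Thus $w$ is the Hubble function of the Hamilton-Jacobi formalism \cite{SB}.

The potentials of \cite{MLK} are the case $n=1$, $F=1$, $m=-Q/2$, $a=0$, in which $G''=(9-3Q)G$. A real exponent $e^{-S/\hbar}$, as used in \cite{SN}, only changes the sign of $U$ in (\ref{hj}) and (\ref{pot}). The solutions of \cite{SN} with superpotential $e^{3\Omega}g(\varphi_1)h(\varphi_2)$ correspond to $F$ and $G$ that are products of functions of one field.

Our purpose is to prove that there are no other potentials. We consider exact states with the following two properties.
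\begin{itemize}
\item[(A1)] The trajectories stay away from the stiff regime: $\sup\epsilon<3$. Equivalently, $|\partial S|\le\sigma S_\Omega$ for some constant $0<\sigma<1$.
\item[(A2)] No trajectory enters through the boundary of $D$: each one can be followed back to every value $\Omega>\Omega_0$.
\end{itemize}
Property (A1) holds whenever all the trajectories inflate. Since $|v|<1$, property (A2) is automatic for $D=\mathbb R^n$. It is also automatic on a half-line down which a single field rolls.

\subsection{Treatment without an ansatz}

Let $(R,S)$ satisfy (\ref{system}), (A1) and (A2). We use the scaling symmetry
\begin{equation}
S^t(\Omega,x)=e^{-3t}S(\Omega+t,x),\qquad R^t(\Omega,x)=R(\Omega+t,x),
\end{equation}
which maps solutions of (\ref{system}) to solutions with the same $U$ and $\sigma$. From (\ref{hj}) and (A1),
\begin{equation}
e^{3\Omega}\sqrt U\le S_\Omega\le e^{3\Omega}\sqrt{\frac{U}{1-\sigma^2}}.\label{first}
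\end{equation}
The constants $C$ below may change from line to line. The argument has four steps.

\medskip\noindent{\it 1. The phase at large volume.}
Fix $\Omega_1>\Omega_0$ and $x_0\in X$. Let $\ell(x)$ be the infimum of the lengths of paths in $X$ from $x_0$ to $x$.

We first bound the growth of $U$. Take a path of length $L$ from $x$ to $x_0$, and let $\Omega$ increase along it at the rate $\sigma$ per unit length. By (A1), $S$ does not decrease along this curve, so $S(\Omega,x)\le S(\Omega+\sigma L,x_0)$. Integrating (\ref{first}) at $x$ and at $x_0$ gives, for $\Omega\ge\Omega_1$,
\begin{equation}
S(\Omega_1,x)+\tfrac13\sqrt{U(x)}\left(e^{3\Omega}-e^{3\Omega_1}\right)\le S(\Omega_1,x_0)+\tfrac13\sqrt{\frac{U(x_0)}{1-\sigma^2}}\;e^{3\Omega+3\sigma L}.
\end{equation}
Divide by $e^{3\Omega}$, let $\Omega\to\infty$ and take the infimum over paths. The result is $\sqrt{U(x)}\le Ce^{3\sigma\ell(x)}$. By (\ref{first}) and (A1), the same bound holds for $S_\Omega$ and $|\partial S|$ on the slice $\Omega=\Omega_1$. Integrating $\partial S$ along paths from $x_0$ extends it to $S$ itself:
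\begin{equation}
|S|+S_\Omega+|\partial S|\le Ce^{3\sigma\ell(x)}\qquad\mbox{on }\Omega=\Omega_1.\label{initial}
\end{equation}

Differentiating (\ref{hj}) with respect to $\Omega$ and $\beta$ gives
\begin{equation}
\nabla S\cdot\nabla(S_\Omega-3S)=0,\qquad \nabla S\cdot\nabla(\partial_\beta S)=0.
\end{equation}
So $S_\Omega-3S$ and $\partial_\beta S$ are constant on each trajectory. (The first conservation law also appears in \cite{MLK}.) By (A1) and (A2), the trajectory through $(\Omega,x)$ meets $\Omega=\Omega_1$ at a point $x'$ with $\ell(x')\le\ell(x)+\sigma(\Omega-\Omega_1)$. For $s=e^{-3\Omega}S$ we have $s_\Omega=e^{-3\Omega}(S_\Omega-3S)$, and (\ref{initial}) yields
\begin{equation}
|s_\Omega|+|\partial_\beta s|\le C\,e^{3\sigma\ell(x)}\,e^{-3(1-\sigma^2)\Omega}.\label{decay}
\end{equation}
The right-hand side is integrable in $\Omega$. Therefore $s(\Omega,\cdot)$ converges locally uniformly to a function $w(\varphi)$ that is independent of $\beta$, and
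\begin{equation}
S^t\longrightarrow e^{3\Omega}w(\varphi)\qquad\mbox{locally uniformly as }t\to\infty.\label{limit}
\end{equation}
This is a nonlinear form of the attractor property of \cite{SB}, and it includes the decay of anisotropy familiar from \cite{wald}.

\medskip\noindent{\it 2. Second derivatives of the phase.}
A smooth phase has no caustics, and a standard focusing argument turns this into a bound. Let $K\subset D$ be compact. Choose $0<\delta<1$ so that the closed $\delta$-neighbourhood $K'$ of $K$ lies in $D$, and let $t\ge\Omega_0+2$. Equation (\ref{hj}) reads
\begin{equation}
S^t_\Omega=E(\Omega,x,\partial S^t),\qquad E(\Omega,x,p)=\sqrt{|p|^2+e^{6\Omega}U}.\label{reduced}
\end{equation}
A trajectory of $S^t$ through a point with $\Omega=0$ and $\varphi\in K$ has speed less than one. So it exists for $|\Omega|\le\delta$ and keeps $\varphi$ in $K'$. Along it, by (\ref{first}), $E$ and its first two derivatives are bounded, and
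$$E_{pp}=\frac1E\left(I-\frac{pp^T}{E^2}\right)\ge\frac{1-\sigma^2}{E}\,I\ge c_1I,\qquad c_1>0.$$
These bounds do not depend on $t$ or $\beta$. Differentiating (\ref{reduced}) twice in $x$ and using $dx/d\Omega=-E_p$, we find that the Hessian $P$ of $S^t$ in $x$ obeys
\begin{equation}
\frac{dP}{d\Omega}=PE_{pp}P+E_{xp}P+PE_{px}+E_{xx}.
\end{equation}
Let $\nu$ be the largest or the smallest eigenvalue of $P$. It is Lipschitz in $\Omega$. Where it is differentiable, $\nu'=\xi^TP'\xi$ for a unit eigenvector $\xi$, so that
$$\nu'\ge c_1\nu^2-C(1+|\nu|).$$
Thus there is a constant $\nu_0$ such that $\nu'\ge c_1\nu^2/2$ whenever $|\nu|\ge\nu_0$. If $\nu(0)>\max\{\nu_0,2/(c_1\delta)\}$, then $\nu$ diverges before $\Omega=\delta$. If $\nu(0)<-\max\{\nu_0,2/(c_1\delta)\}$, it diverges backwards before $\Omega=-\delta$. Both are impossible, so $P$ is bounded at $\Omega=0$.

The remaining second derivatives are $\partial S^t_\Omega=E_x+PE_p$ and $S^t_{\Omega\Omega}=E_\Omega+E_p\cdot\partial S^t_\Omega$, which are then bounded as well. Undoing the scaling,
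\begin{equation}
|S_\mu|+|S_{\mu\nu}|\le C_K\,e^{3\Omega}\qquad\mbox{for }\varphi\in K,\ \beta\in\mathbb R^d,\ \Omega\ge\Omega_0+2.\label{second}
\end{equation}
By the Arzel\`a-Ascoli theorem, $s(\Omega,\cdot)\to w$ also locally in $C^1$. Equation (\ref{hj}) is $(3s+s_\Omega)^2-|\partial s|^2=U$, and $s_\Omega\to0$ by (\ref{decay}). In the limit we obtain (\ref{pot}), together with
\begin{equation}
|\partial w|\le3\sigma w,\qquad \sqrt U\le3w\le\sqrt{U/(1-\sigma^2)}.\label{wbounds}
\end{equation}

\medskip\noindent{\it 3. An elliptic equation for the amplitude.}
Let $Z=S^\mu\partial_\mu$. Equation (\ref{tr}) says $ZR=-\frac12(\Box S)R$. Applying $\partial_\mu$ and $\Box$ to (\ref{hj}) gives
$$S^\nu S_{\mu\nu}=-\tfrac12\partial_\mu{\cal U},\qquad Z\,\Box S=-\tfrac12\Box\,{\cal U}-S_{\mu\nu}S^{\mu\nu}.$$
The second identity removes the third derivatives of $S$ when $Z$ is applied twice to $R$:
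\begin{equation}
S^\mu S^\nu R_{\mu\nu}-\tfrac12\nabla{\cal U}\cdot\nabla R=Z^2R=\left[\tfrac14(\Box S)^2+\tfrac14\Box\,{\cal U}+\tfrac12S_{\mu\nu}S^{\mu\nu}\right]R.
\end{equation}
Multiplying by $2/{\cal U}$ and adding (\ref{amp}), we arrive at
\begin{equation}
M^{\mu\nu}R_{\mu\nu}-\frac{\nabla{\cal U}}{\cal U}\cdot\nabla R+\left[\frac{Q^2}4-\frac{(\Box S)^2+\Box\,{\cal U}+2S_{\mu\nu}S^{\mu\nu}}{2\,{\cal U}}\right]R=0,\qquad M^{\mu\nu}=\eta^{\mu\nu}+\frac{2S^\mu S^\nu}{\cal U}.\label{elliptic}
\end{equation}
The vector $S^\mu/\sqrt{\cal U}$ is a unit timelike vector, and in its rest frame $M$ is the identity. Hence $M$ is positive definite with determinant one. By (\ref{second}), all the coefficients of (\ref{elliptic}) and the first derivatives of $M$ are bounded for $\varphi\in K$ and $\Omega\ge\Omega_0+2$. So (\ref{elliptic}) is uniformly elliptic there, and it can be put in divergence form with bounded coefficients.

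For such equations we use two standard results \cite[Theorems 8.20 and 8.24]{GT}. On a small interior ball, the supremum of a positive solution is at most a constant times its infimum (Harnack inequality). On a smaller ball, its H\"older norm is at most a constant times that supremum. The constants depend only on the dimension, the radii, the ellipticity and the bounds on the coefficients. Consequently, for each compact $K\subset D$ there are positive constants $\delta_K,\gamma_K,B_K$ such that
\begin{equation}
|R(q')-R(q)|\le B_K\,|q'-q|^{\gamma_K}R(q)\qquad\mbox{if }\varphi(q)\in K,\ |q'-q|\le\delta_K,\label{harnack}
\end{equation}
for all $q$ with $\Omega(q)\ge\Omega_0+3$. Here $|q'-q|$ is the Euclidean distance. The constants do not depend on $\Omega$ or $\beta$.

\medskip\noindent{\it 4. Separation of the amplitude.}
We now use the fixed ray argument from the theory of positive solutions \cite{furst,LP}. Let ${\cal C}$ be the set of continuous functions $A\ge0$ on $\mathbb R\times X$ that satisfy (\ref{harnack}) for all $\Omega$ and all $K$, with the same constants, and that solve
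\begin{equation}
\left(\Box+Q^2/4\right)A=0,\qquad \left(\Box+Q^2/4\right)\left(e^{3\Omega}wA\right)=0\label{cone}
\end{equation}
in the sense of distributions. This set is a convex cone. It is closed under locally uniform limits and invariant under translations of $\Omega$ and $\beta$. By (\ref{harnack}) the zero set of $A$ is open as well as closed, so every nonzero element of ${\cal C}$ is positive.

Fix a point $q_0$ and let ${\cal C}_1=\{A\in{\cal C}:A(q_0)=1\}$. Chaining (\ref{harnack}) along paths shows that ${\cal C}_1$ is locally bounded and equicontinuous, hence compact. The same argument shows that the functions $R^t/R^t(q_0)$ converge locally uniformly along a sequence $t\to\infty$. By (\ref{amp}), (\ref{lin}) and (\ref{limit}), their limit lies in ${\cal C}_1$. So ${\cal C}_1$ is not empty.

For real $\tau$ define $T_\tau:{\cal C}_1\to{\cal C}_1$ by translating $\Omega$ by $\tau$ and renormalizing at $q_0$. This map is continuous. By the Schauder-Tychonoff theorem, a continuous self-map of a nonempty compact convex subset of a locally convex space has a fixed point. Since $T_\tau=T_{\tau/2}\circ T_{\tau/2}$, the fixed point sets of $T_{2^{-j}}$, $j=1,2,\dots$, form a decreasing sequence of nonempty compact sets. Take $A$ in their intersection. Then $A(\Omega+\tau,x)=\chi(\tau)A(\Omega,x)$ for all dyadic $\tau$, and by continuity for all real $\tau$. The factor $\chi$ is positive, continuous and multiplicative, so $\chi(\tau)=e^{m\tau}$ for some real $m$.

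The elements of ${\cal C}$ with this dependence on $\Omega$ again form a nonzero closed convex cone, invariant under translations of $\beta$. Repeating the argument for $\beta_+$ and then for $\beta_-$ produces an element
$$A=e^{m\Omega+a\cdot\beta}F(\varphi),\qquad F>0.$$
With $G=wF$, equations (\ref{cone}) become (\ref{helm}). By elliptic regularity $F$ and $G$ are real analytic.

Steps 3 and 4 used only (\ref{limit}) and (\ref{second}). These hold trivially if the phase is already of the form $e^{3\Omega}w(\varphi)$. We have therefore proved the following.

\begin{theorem}\label{t1}
Let $U>0$ be smooth on a connected open set $D\subset\mathbb R^n$. Suppose that (\ref{wdw}) has an exact state that satisfies (A1) and (A2), or one whose phase is $e^{3\Omega}w(\varphi)$ and whose amplitude is arbitrary. Then $e^{-3\Omega}S$ converges to a function $w(\varphi)$ as $\Omega\to\infty$, and
$$U=9w^2-|\partial w|^2,\qquad w=G/F,$$
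where $F,G>0$ solve (\ref{helm}) on $D$ for some $m\in\mathbb R$ and $a\in\mathbb R^d$. In particular $U$ is real analytic. Conversely, each such pair $F,G$ gives the exact state (\ref{state}).
\end{theorem}

\subsection{Mathematical structure of the potentials}

\noindent{\it 1. The whole field space.}
Let $D=\mathbb R^n$. The equation $\Delta F=\Lambda F$ has no positive solution for $\Lambda<0$, because the spherical mean of $F$ would be an oscillating Bessel function. For $\Lambda=\kappa^2\ge0$ the positive solutions are exactly
$$F(\varphi)=\int_{S^{n-1}}e^{\kappa\,u\cdot\varphi}\,d\mu(u),$$
where $\mu$ is a nonzero finite positive measure on the unit sphere. For $\kappa>0$ this is the representation theorem of \cite{CL}, and for $\kappa=0$ it is Liouville's theorem. Theorem \ref{t1} therefore gives
\begin{equation}
w(\varphi)=\frac{\int_{S^{n-1}}e^{\kappa_1u\cdot\varphi}\,d\mu_1(u)}{\int_{S^{n-1}}e^{\kappa_0u\cdot\varphi}\,d\mu_0(u)},\label{measures}
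\end{equation}
with $\kappa_0,\kappa_1\ge0$ and
$$|m|=\sqrt{\kappa_0^2+\rho^2},\qquad |m+3|=\sqrt{\kappa_1^2+\rho^2}.$$

It remains to find the allowed $\kappa_0$ and $\kappa_1$. The means of $F$ and $G$ over the sphere $|\varphi|=L$ grow as $e^{\kappa_0L+o(L)}$ and $e^{\kappa_1L+o(L)}$. By (\ref{wbounds}), on that sphere $G/F$ lies between $w(0)e^{-3\sigma L}$ and $w(0)e^{3\sigma L}$. Hence $|\kappa_1-\kappa_0|\le3\sigma$, and
$$\big|\,|m+3|-|m|\,\big|\le|\kappa_1-\kappa_0|<3.$$
This forces $-3<m<0$, so that $|m|+|m+3|=3$. Since $\rho^2\ge Q^2/4$, with equality in the FRW model, we obtain
\begin{equation}
\sqrt{\kappa_0^2+Q^2/4}+\sqrt{\kappa_1^2+Q^2/4}\;\le\;3,\label{range}
\end{equation}
with equality for FRW.

Conversely, suppose (\ref{range}) holds. Choose $a$ so that $\sqrt{\kappa_0^2+\rho^2}+\sqrt{\kappa_1^2+\rho^2}=3$, taking $a=0$ in the case of equality, and put $m=-\sqrt{\kappa_0^2+\rho^2}$. Then the denominator and the numerator of (\ref{measures}) solve (\ref{helm}). Differentiating under the integrals, and applying the triangle inequality to the vectors $(\kappa_0,Q/2)$ and $(\kappa_1,Q/2)$, we also get
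\begin{equation}
|\partial\ln w|\le\kappa_0+\kappa_1\le\sqrt{9-Q^2}.\label{slope}
\end{equation}

Finally, $U$ determines $w$. Suppose $w$ and $\tilde w$ both satisfy (\ref{pot}) and (\ref{wbounds}). Subtracting the two Hamilton-Jacobi equations shows that $e^{3\Omega}(w-\tilde w)$ is constant on the integral curves of $\nabla[e^{3\Omega}(w+\tilde w)]$, whose speed is at most $\sigma$. Follow such a curve back through an interval $T$ of $\Omega$, and use $w,\tilde w\le Ce^{3\sigma|\varphi|}$. This gives $|w-\tilde w|\le Ce^{3\sigma|\varphi|-3(1-\sigma^2)T}$, which tends to zero as $T\to\infty$.

\begin{theorem}\label{t2}
Let $U>0$ be smooth on $\mathbb R^n$. The Bianchi type I equation (\ref{wdw}) has an exact state with $\sup\epsilon<3$ if and only if $U=9w^2-|\partial w|^2$, where $w$ has the form (\ref{measures}), $\kappa_0$ and $\kappa_1$ satisfy (\ref{range}), and $\sup|\partial\ln w|<3$. The last condition is automatic if $Q\ne0$ or if (\ref{range}) is strict. The function $w$ is unique. For flat FRW the same statement holds with equality in (\ref{range}).
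\end{theorem}

Thus no potential on $\mathbb R^n$ qualifies if $|Q|>3$, and only constant ones do if $|Q|=3$. For $|Q|<3$ and $n\ge2$ the family is infinite dimensional. Some members are listed in table \ref{tab}.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|}
\hline
$F$ & $G$ & $(\kappa_0,\kappa_1)$ & $U$\\ \hline
$e^{-\lambda\cdot\varphi/4}$ & $e^{\lambda\cdot\varphi/4}$ & $(|\lambda|/4,|\lambda|/4)$ & $(9-|\lambda|^2/4)\,e^{\lambda\cdot\varphi}$\\ \hline
$1$ & $\sum_jc_je^{\kappa u_j\cdot\varphi}$ & $(0,\kappa)$ & $\sum_{j,k}c_jc_k(9-\kappa^2u_j\cdot u_k)\,e^{\kappa(u_j+u_k)\cdot\varphi}$\\ \hline
$I_0(\kappa|\varphi|)$, $n=2$ & $1$ & $(\kappa,0)$ & $(9I_0^2-\kappa^2I_1^2)/I_0^4$\\ \hline
$2\cosh\kappa\varphi_1$ & $e^{\kappa\varphi_1}$ & $(\kappa,\kappa)$ & $[9(1+y)^2-4\kappa^2y^2]/(1+y)^4$, $\ y=e^{-2\kappa\varphi_1}$\\ \hline
\end{tabular}
\caption{\label{tab}\emph{Potentials given by Theorem \ref{t2}, up to a positive factor and subject to (\ref{range}) and $\kappa_0+\kappa_1<3$. The $u_j$ are unit vectors, $c_j>0$, and $I_0,I_1$ are modified Bessel functions. The rows are an exponential, a sum of exponentials, a rotationally symmetric hilltop and a plateau. The wave function is (\ref{state}) in each case.}}
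\end{table}

The exponentials arise from two point masses. In the Bianchi type I model, $U_0e^{\lambda\cdot\varphi}$ belongs to the family exactly when $|\lambda|<6$ and $|\lambda|^2\le36-4Q^2$. Sufficiency is the first row of the table. Necessity follows from (\ref{wbounds}) and (\ref{slope}), since $w$ grows at the rate $|\lambda|/2$ in the direction of $\lambda$.

Hypothesis (A1) cannot be dropped. For $Q=0$ and $\lambda>6$, the pair
\begin{equation}
W=1,\qquad S=e^{(\lambda/2+3)(\varphi_1+\Omega)}-e^{(\lambda/2-3)(\varphi_1-\Omega)},
\end{equation}
which is of a type found in \cite{most}, is an exact state for $U=(\lambda^2-36)e^{\lambda\varphi_1}$. This potential is outside the family. The example also shows that $|\Psi|=1$ alone does not force the phase to be $e^{3\Omega}w(\varphi)$ plus a constant, because the charge $S_\Omega-3S$ can differ between trajectories.

\medskip\noindent{\it 2. One field on an inflationary half-line.}
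Let $n=1$ and $D=(\varphi_*,\infty)$, and suppose there is an exact state satisfying (A1) and (A2). Nothing is assumed about the potential for $\varphi\le\varphi_*$, so it may have a reheating minimum there. Since $F$ and $G$ are positive on a half-line, both eigenvalues in (\ref{helm}) are nonnegative. As $\varphi\to\infty$, each of $F$ and $G$ is asymptotic to a positive multiple of $e^{\kappa\varphi}$ or $e^{-\kappa\varphi}$ if its eigenvalue is $\kappa^2>0$, and of $\varphi$ or $1$ if its eigenvalue is zero. By (\ref{wbounds}), $G/F$ is comparable to $\sqrt U$.

Suppose that $U$ is not constant and tends to a positive limit. Then $F$ and $G$ have the same asymptotic type, so their eigenvalues agree. This gives $m=-3/2$ and
\begin{equation}
\kappa^2=\frac{9-Q^2}{4}-|a|^2.\label{kappa}
\end{equation}
The types $e^{-\kappa\varphi}$ and $1$ make $w$ constant. The other two give
\begin{equation}
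w=w_\infty\frac{1+by}{1+cy},\quad y=e^{-2\kappa\varphi},\qquad\mbox{or}\qquad w=w_\infty\frac{\varphi+b}{\varphi+c}\quad(\kappa=0),\label{plateau}
\end{equation}
with $b\ne c$. In the first case
\begin{equation}
U=w_\infty^2\,\frac{9(1+by)^2(1+cy)^2-4\kappa^2(b-c)^2y^2}{(1+cy)^4}=9w_\infty^2\left[1-2(c-b)\,y+O(y^2)\right].\label{uplateau}
\end{equation}
In terms of the canonical field, $y=\exp(-\sqrt{2/(3\alpha)}\,\phi/M_P)$ with $\alpha=1/\kappa^2$. This $\alpha$ is the usual attractor parameter \cite{KLR}.

Two familiar models can now be tested. The Starobinsky potential \cite{star} is proportional to $(1-e^{-2\varphi})^2$, so it would require $\kappa=1$. For $c\ne0$ the rational function (\ref{uplateau}) has a pole at $y=-1/c$. For $c=0$ it is $w_\infty^2(9+18by+5b^2y^2)$, which is not a square. So this potential is excluded. A monomial $\varphi^p$ with $p>0$ would require $G$ linear and $F$ constant. Then $U=9(c_1\varphi+c_2)^2-c_1^2$ with $c_1\neq0$, which is not a monomial.

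\begin{corollary}
A nonconstant single-field potential with a positive limit at infinity, which has an exact state satisfying (A1) and (A2) on a half-line, is given by (\ref{pot}) and (\ref{plateau}). If the limit is approached exponentially, then $|Q|<3$ and
\begin{equation}
\alpha\ge\frac{4}{9-Q^2}\ge\frac49.
\end{equation}
For flat FRW, $\alpha=4/(9-Q^2)$. The Starobinsky potential and the monomials $\varphi^p$, $p>0$, have no such state on any half-line.
\end{corollary}

The bound is sharp. In the Bianchi type I model every allowed $\alpha$ is attained by (\ref{plateau}) with $c>b$, on a half-line with $\varphi_*$ large. For $c>b$ the leading slow-roll formulas \cite{KLR} are $n_s\simeq1-2/N_e$ and $r\simeq12\alpha/N_e^2$, where $N_e$ is the number of e-folds before the end of inflation. To that order, the bound reads $r\gtrsim16/(3N_e^2)$.

The last row of table \ref{tab} is a plateau defined on the whole line. It has $\epsilon=\frac43\kappa^2y^2/(1+y)^2$, so inflation ends when $\kappa^2>3/4$. In particular, for $\kappa=1$ and $Q^2\le5$ it is an exactly classical Bianchi type I model with $\alpha=1$, the Starobinsky value, and with an exit from inflation.

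\section{Supersymmetric quantum mechanics for multi-scalar fields\label{susy}}

We now ask whether supersymmetry reduces the family to exponentials, as concluded in \cite{SN}. Following that paper and \cite{witten}, we take $q^\mu=(\Omega,\varphi)$, Grassmann variables $\theta^\mu$, and the supercharges
\begin{equation}
{\cal Q}=\theta^\mu\left(-\hbar\,\partial_\mu+S_\mu\right),\qquad
\bar{\cal Q}=\eta^{\mu\nu}\frac{\partial}{\partial\theta^\nu}\left(-\hbar\,\partial_\mu-S_\mu\right),
\end{equation}
with $S=e^{3\Omega}w(\varphi)$ smooth on $\mathbb R^{1+n}$. This construction uses the real exponent, so its bosonic potential is $U=|\partial w|^2-9w^2$.

\subsection{Superquantum solutions}

The one-fermion state $\Psi=e^{S/\hbar}\,\theta^\nu\partial_\nu f$ is annihilated by ${\cal Q}$ for every $f$. It is annihilated by $\bar{\cal Q}$ exactly when
\begin{equation}
\hbar\,\Box f+2\nabla S\cdot\nabla f=0,\label{master}
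\end{equation}
which is the master equation of \cite{SN}. This is a linear wave equation with smooth coefficients on Minkowski space. It has a unique global solution for all smooth compactly supported data on $\Omega=0$ \cite[Theorem 3.2.11]{BGP}. So there are infinitely many independent solutions of the constraints for every $w$, and the constraints impose no condition on the potential. A similar abundance of states is known in supergravity Bianchi models \cite{CG}.

The restriction found in \cite{SN} comes from the further choice $f=e^{k_0\Omega+k\cdot\varphi}$, with $(k_0,k)$ real and nonzero. For this $f$, equation (\ref{master}) becomes
$$\hbar\left(|k|^2-k_0^2\right)+2e^{3\Omega}\left(k\cdot\partial w-3k_0w\right)=0.$$
The two terms must vanish separately. Hence $u=k/k_0$ is a unit vector and $u\cdot\partial w=3w$. The general solution is
\begin{equation}
w=e^{3u\cdot\varphi}\,h(\varphi_\perp),\qquad U=e^{6u\cdot\varphi}\,|\partial h|^2,\label{susyU}
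\end{equation}
where $h$ is an arbitrary function of the fields orthogonal to $u$. Even this choice gives pure exponentials only after $w$ is also required to be a product in the original fields.

Where it is positive, the potential (\ref{susyU}) satisfies $u\cdot\partial\ln U=6$. The other exponentials selected in \cite{SN} obey, in the notation of that paper, $\lambda_1b_2+\lambda_2b_3=6b_1$ with $b_1^2=1+b_2^2+b_3^2$, so they have $|\lambda|>6$. In both cases there is a constant unit vector $u$ with $u\cdot\partial\ln U\ge6$. Equation (\ref{classical}) then gives, for $v_u=u\cdot v$,
$$\frac{d}{d\Omega}\ln(1+v_u)\le-3(1-|v|^2).$$
During inflation $|v|^2<1/3$. So the right-hand side is less than $-2$, while $1+v_u$ stays between $1-1/\sqrt3$ and $1+1/\sqrt3$. Any interval of inflation therefore has length
\begin{equation}
\Delta\Omega\le\frac12\ln\frac{\sqrt3+1}{\sqrt3-1}=\frac12\ln\left(2+\sqrt3\right)<0.66,
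\end{equation}
whatever the initial data. These potentials cannot sustain inflation, in contrast with the plateaus and shallow exponentials of table \ref{tab}.

\section{Conclusions\label{conc}}

For the Bianchi type I and flat FRW models with any number of scalar fields, we have determined the positive potentials that admit a nodeless state with vanishing quantum potential and trajectories bounded away from the stiff regime. The scaling form of the phase and the separation of the amplitude were the starting point of earlier constructions. Here a state with both properties is derived from the existence of an arbitrary one. On the whole field space the answer is (\ref{pot}), (\ref{measures}) and (\ref{range}), and each potential comes with the explicit wave function (\ref{state}).

The family contains non-separable potentials and plateau models with an exit from inflation. It excludes the monomials and the exact Starobinsky potential, and it bounds both the factor ordering and the attractor parameter. The supersymmetry constraints add no restriction, and the potentials favoured by their plane wave solutions are too steep to sustain inflation.

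The classification concerns potentials, and it does not list all the exact states of a given potential. The proof needs $\nabla S$ to be timelike. It therefore does not cover states with real exponent and positive potential, for which (\ref{helm}) gives solutions but we do not prove that there are no others.

\begin{thebibliography}{99}
\bibitem{bohm} D. Bohm, Phys. Rev. {\bf 85}, 166 (1952).
\bibitem{guzman} W. Guzm\'an, M. Sabido, J. Socorro and L.A. Ure\~na-L\'opez, {\it Scalar potentials out of canonical quantum cosmology}, Int. J. Mod. Phys. D {\bf 16}, 641 (2007) [arXiv:gr-qc/0506041].
\bibitem{doleire} J. Socorro and M. D'Oleire, {\it Inflation from supersymmetric quantum cosmology}, Phys. Rev. D {\bf 82}, 044008 (2010).
\bibitem{SN} J. Socorro and O.E. N\'u\~nez, {\it Scalar potentials with multi-scalar fields from quantum cosmology and supersymmetric quantum mechanics}, arXiv:1702.00478.
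\bibitem{SNH} J. Socorro, O.E. N\'u\~nez and R. Hern\'andez-Jim\'enez, arXiv:1811.11565 and arXiv:1904.00807.
\bibitem{john} M.V. John, {\it Exact classical correspondence in quantum cosmology}, Grav. Cosmol. {\bf 21}, 208 (2015).
\bibitem{lin} C.-M. Lin, {\it Just some simple (but nontrivial) analytical solutions for de Broglie-Bohm quantum cosmology}, Chin. J. Phys. {\bf 86}, 344 (2023).
\bibitem{MLK} N. Maki, C.-M. Lin and K. Kohri, {\it Simple analytical solutions of the Wheeler-DeWitt equation in the classical Hamilton-Jacobi limit}, arXiv:2604.25240.
\bibitem{most} A. Mostafazadeh, {\it Exact semiclassical evolutions in relativistic and nonrelativistic scalar quantum mechanics and quantum cosmology}, arXiv:gr-qc/9701061.
\bibitem{HH} J.B. Hartle and S.W. Hawking, Phys. Rev. D {\bf 28}, 2960 (1983).
\bibitem{SB} D.S. Salopek and J.R. Bond, Phys. Rev. D {\bf 42}, 3936 (1990).
\bibitem{wald} R.M. Wald, Phys. Rev. D {\bf 28}, 2118 (1983).
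\bibitem{GT} D. Gilbarg and N.S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed. (Springer, Berlin, 1983).
\bibitem{furst} H. Furstenberg, {\it Translation-invariant cones of functions on semi-simple Lie groups}, Bull. Amer. Math. Soc. {\bf 71}, 271 (1965).
\bibitem{LP} V.Ya. Lin and Y. Pinchover, {\it Manifolds with group actions and elliptic operators}, Mem. Amer. Math. Soc. {\bf 112}, no. 540 (1994).
\bibitem{CL} L.A. Caffarelli and W. Littman, {\it Representation formulas for solutions to $\Delta u-u=0$ in $\mathbb R^n$}, in {\it Studies in Partial Differential Equations}, MAA Stud. Math. {\bf 23}, 249 (1982).
\bibitem{KLR} R. Kallosh, A. Linde and D. Roest, {\it Superconformal inflationary $\alpha$-attractors}, JHEP {\bf 11}, 198 (2013).
\bibitem{star} A.A. Starobinsky, Phys. Lett. B {\bf 91}, 99 (1980).
\bibitem{witten} E. Witten, Nucl. Phys. B {\bf 188}, 513 (1981).
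\bibitem{BGP} C. B\"ar, N. Ginoux and F. Pf\"affle, {\it Wave Equations on Lorentzian Manifolds and Quantization} (EMS, Z\"urich, 2007).
\bibitem{CG} A. Csord\'as and R. Graham, Phys. Rev. Lett. {\bf 74}, 4129 (1995).
\end{thebibliography}
\end{document}
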